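\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ai}{\ensuremath{A_\infty}}
\newcommand{\gf}{\ensuremath{\mathbb{K}}}
\newcommand{\mspc}{\ensuremath{\mathcal{M}_{g,n}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{The classes on the moduli space of curves which arise from finite-dimensional cyclic A-infinity algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper we show that the classes which Kontsevich attached to finite-dimensional cyclic $\ai$-algebras do not span the even cohomology of the moduli space of curves with unlabelled marked points. For $2d<2g-2+n$ we determine their span in $H^d(\mspc)$: it consists exactly of the polynomials in the kappa classes. In particular, the Hodge class $\lambda_1$ lies outside the span for every $g\geq 3$ and $n\geq 1$. For $n\geq 3$ the codimension of the span grows at least exponentially with the genus. The proof puts a solution of the master equation into a normal form, using an obstruction theory controlled by cyclic cohomology.
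\end{abstract}
\maketitle

\section{Introduction}

In this paper we study the image of a construction of Kontsevich \cite{kont}, which assigns to a finite-dimensional cyclic $\ai$-algebra a cohomology class on every moduli space $\mspc$ with $n\geq 1$; see also \cite{ps}. These classes have even degree and are symmetric in the marked points. Kontsevich exhibited a family of one-dimensional algebras, and Igusa \cite{igusa} and Mondello \cite{mondello} proved that the classes of this family span the polynomials in the kappa classes. Hamilton and Lazarev \cite{hl} proved that the construction is homotopy invariant, and Amorim and Tu \cite{at} described its behaviour under tensor products. Morita \cite{morita} observed that the classes obtained from this and other explicit constructions had all turned out to be tautological. To our knowledge it has remained open whether algebras of higher dimension give anything more, and in particular whether they give every symmetric class of even degree. The analogous question for Lie superalgebras and weight systems was answered negatively by Vogel \cite{vogel}.

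We prove that the answer is negative for the moduli space of curves as well. In degrees $d$ with $2d<2g-2+n$, the class of any finite-dimensional cyclic $\ai$-algebra is a polynomial in the kappa classes (Theorem \ref{thm_main} and Corollary \ref{cor_span}). This range contains the Harer stable range, and for fixed $g$ and $d$ it contains all large $n$. It follows that for $g\geq 3$ neither $\lambda_1$ nor $\psi_1+\cdots+\psi_n$ is a linear combination of Kontsevich's classes. For $n\geq 3$ we also obtain a constraint in every degree, which shows that the construction misses exponentially many even classes (Corollary \ref{cor_codim}). We do not determine the span outside the above range, and we do not decide whether a nontautological class ever occurs there.

The method is taken from Hamilton's paper \cite{ham}. There the class of an algebra is treated as a function on a Maurer-Cartan moduli space, and solutions to the master equation are analysed order by order, with cyclic cohomology governing each step. Hamilton uses this to lift classes to compactifications. We filter by word length instead, and use the same mechanism to split an arbitrary solution into pieces. The semisimple pieces are matrix versions of Kontsevich's family. On the other pieces the Feynman amplitudes vanish graph by graph in our range.

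Several further ideas have precedents. The separation of a two-dimensional field theory into semisimple and nilpotent parts appears in Sawin \cite{sawin}, and the description of semisimple theories by tautological classes is the theme of Teleman \cite{teleman}. Maximal isotropic ideals are used as in Bordemann \cite{bord}, and our choice of an optimal filtration is modelled on Kempf \cite{kempf}.

The paper is organised as follows. Sections \ref{sec_noncomm} and \ref{sec_mc} recall cyclic $\ai$-structures and their characteristic classes. In Section \ref{sec_frob} we construct filtrations on Frobenius algebras and use them to bound cyclic $3$-cocycles. Section \ref{sec_obs} contains the obstruction theory and the normal form. The main results are proved in Section \ref{sec_classes}. In Section \ref{sec_examples} a two-dimensional example shows that the inequality in Theorem \ref{thm_main} is sharp.

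\subsection*{Notation and conventions}

We work over an algebraically closed field $\gf$ of characteristic zero, which is also the coefficient field for cohomology. Other fields of characteristic zero are covered by extending scalars. Vector spaces, subspaces and ideals are $\mathbb{Z}/2\mathbb{Z}$-graded, the Koszul sign rule is in force, and $\Pi$ reverses parity. Associative algebras are finite-dimensional and need not have a unit. The radical of an algebra is its largest nilpotent ideal.

We assume $n\geq 1$ and $2g-2+n>0$. We use the kappa classes of Arbarello and Cornalba: $\kappa_j$ is the restriction to $\mspc$ of the pushforward of $\psi_{n+1}^{j+1}$ from $\overline{\mathcal{M}}_{g,n+1}$. Up to sign these are the adjusted classes of \cite{igusa}. On $\mspc$ we have
\begin{equation} \label{eqn_mumford}
\kappa_1=12\lambda_1+\psi_1+\cdots+\psi_n.
\end{equation}

\section{Noncommutative geometry} \label{sec_noncomm}

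In this section we recall the Lie algebra in which the master equation is posed; details can be found in \cite{kont} and \cite{hl}. Let $W$ be a finite-dimensional vector space with an even nondegenerate symmetric form $\langle-,-\rangle$.

\begin{defi}
The Lie algebra of noncommutative hamiltonians is the space of cyclic words
\[ \h[W]:=\prod_{k\geq 1}\big[(\Pi W^*)^{\otimes k}\big]_{\mathbb{Z}/k\mathbb{Z}}. \]
The bracket $\{-,-\}$ of two words is the sum over all ways of deleting one letter from each, pairing these letters by the inverse form, and splicing what remains. Constants are discarded. Words of lengths $k$ and $l$ have a bracket of length $k+l-2$.
\end{defi}

Summing over rotations identifies the words of length $k$ with the $k$-linear forms on $W$ which are cyclic in the sense of Connes. We use the same symbol for both.

\begin{defi}
A cyclic $\ai$-structure on $W$ is an odd element $h=h_3+h_4+\cdots$ of $\h[W]$, with $h_k$ of length $k$, which satisfies the master equation $\{h,h\}=0$.
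\end{defi}

\begin{rem}
As usual in Kontsevich's construction, an algebra with a nonzero differential $h_2$ is first replaced by its cyclic minimal model; cf. \cite{hl}.
\end{rem}

The lowest component of the master equation is $\{h_3,h_3\}=0$. It says that the product defined by $h_3(a,b,c)=\langle ab,c\rangle$ is associative. Thus $W$ is a \emph{Frobenius algebra}, by which we mean an associative algebra with an even nondegenerate symmetric form such that $\langle ab,c\rangle=\langle a,bc\rangle$. We call it the underlying algebra of $h$.

The differential $\ad h_3$ replaces each letter of a word in turn by two letters, using the dual of the product. Hence $(\h[W],\ad h_3)$ is Connes' complex of cyclic cochains, with cyclic degree $k-1$ in length $k$. The next component of the master equation, $\{h_3,h_4\}=0$, says that $h_4$ is a cyclic $3$-cocycle.

\section{Maurer-Cartan elements and characteristic classes} \label{sec_mc}

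In this section we describe the construction and state the two known results about it that we need.

\subsection{Gauge equivalence}

The even elements of $\h[W]$ of length at least three form a pronilpotent Lie algebra. Its group acts on cyclic $\ai$-structures by $h\mapsto\exp(\ad y)h$, and structures in the same orbit are called \emph{gauge equivalent}. This action does not change the underlying algebra.

\subsection{Characteristic classes}

Our ribbon graphs are connected and their vertices have valence at least three. If $\Gamma$ has genus $g$, $n$ faces, $V$ vertices and $E$ edges, then
\begin{equation} \label{eqn_count}
E-V=2g-2+n, \qquad d(\Gamma):=\sum_v(\val(v)-3)=2E-3V.
\end{equation}
Metric ribbon graphs of type $(g,n)$ give an orbi-cell decomposition of $(\mspc\times\mathbb{R}_{>0}^n)/S_n$, in which the cell of $\Gamma$ has codimension $d(\Gamma)$.

\begin{defi}
Let $h$ be a cyclic $\ai$-structure and $\Gamma$ an oriented ribbon graph. The amplitude $Z_h(\Gamma)\in\gf$ is obtained by placing $h_k$ at each vertex of valence $k$ and contracting along every edge with the inverse form.
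\end{defi}

\begin{theorem}[\cite{kont}, \cite{hl}; cf. {\cite[\S 3]{ham}}] \label{thm_class}
The sum of the terms $Z_h(\Gamma)\,\Gamma/|\mathrm{Aut}\,\Gamma|$ over the graphs of type $(g,n)$ with $d(\Gamma)=d$ is a cooriented locally finite cycle. Its Poincar\'e dual
\[ c^d_{g,n}(h)\in H^d(\mspc)^{S_n} \]
depends only on the gauge equivalence class of $h$.
\end{theorem}

Since $h$ is odd, only graphs with $V$ even contribute, so $c^d_{g,n}(h)=0$ for odd $d$. Since our graphs are connected, amplitudes and classes are additive under orthogonal direct sums.

If $W=\gf$, there is a single odd letter $t$ and the words of even length vanish. Every series in $t^3,t^5,\ldots$ is then a cyclic $\ai$-structure. This is Kontsevich's family.

\begin{theorem}[\cite{igusa}, \cite{mondello}] \label{thm_kappa}
For all $g$, $n$ and $d$, the classes $c^d_{g,n}(f)$ of the one-dimensional structures $f$ span the degree $d$ part of the subalgebra of $H^\bullet(\mspc)$ generated by the kappa classes.
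\end{theorem}

\section{Frobenius algebras} \label{sec_frob}

In this section we show that, once certain explicit factors are removed, a Frobenius algebra has a filtration which bounds both its product and its cyclic $3$-cocycles.

\subsection{Elementary factors}

The simple $\mathbb{Z}/2\mathbb{Z}$-graded algebras are $M(p|q):=\mathrm{End}(\gf^{p|q})$ and $Q(m):=M(m|0)\otimes\gf[\theta]/(\theta^2-1)$, where $\theta$ is odd \cite{wall}. Each has a unique supertrace $\tau$ up to scale, and the form $\tau(ab)$ is nondegenerate. For $M(p|q)$ we take the usual supertrace, which is even. For $Q(m)$ the supertrace is odd.

A \emph{factor} of a Frobenius algebra $W$ is a nonzero ideal $B$ which has its own unit. In that case $W=B\times B^\perp$ is an orthogonal product of Frobenius algebras.

\begin{defi} \label{def_elem}
A Frobenius algebra is \emph{elementary} if, as an algebra, it is $Y\otimes R$ for one of the following pairs:
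\begin{enumerate}
\item[(I)] $Y=M(p|q)$ and $R=\gf$;
\item[(II)] $Y=M(p|q)$ and $R=\gf[\epsilon]/(\epsilon^2)$ with $\epsilon$ even;
\item[(III)] $Y=Q(m)$ and $R=\gf[\epsilon]/(\epsilon^2)$ with $\epsilon$ odd.
\end{enumerate}
\end{defi}

Every supertrace on $Y\otimes R$ is the product of $\tau$ and a functional on $R$. So the form on an elementary algebra is the tensor product of $\tau(ab)$ with a form on $R$. By induction on the dimension, any Frobenius algebra is an orthogonal product
\begin{equation} \label{eqn_product}
W=B_1\times\cdots\times B_r\times N,
\end{equation}
where the $B_i$ are elementary and $N$ has no elementary factor.

\begin{lemma} \label{lem_elem}
Let $B$ be a unital Frobenius algebra whose radical $J$ satisfies $J=0$ or $J=J^\perp$. Then $B$ is a product of elementary algebras.
\end{lemma}

\begin{proof}
If $J=0$ then $B$ is a product of simple algebras, and $Q(m)$ cannot occur because the form is even. Suppose $J=J^\perp$. Then $\langle J^2,B\rangle=\langle J,JB\rangle=0$, so $J^2=0$. Wedderburn's principal theorem, in its version invariant under the parity automorphism \cite{taft}, gives $B=S\oplus J$ with $S$ a semisimple subalgebra. The form identifies $J$ with the bimodule $S^*$. For each simple factor $Y$ of $S$, the supertrace identifies $Y^*$ with $Y$ or with $\Pi Y$, according to its parity. Thus $Y\oplus Y^*$ has type (II) or (III).
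\end{proof}

\subsection{Weightings}

\begin{defi}
A \emph{weighting} of a Frobenius algebra $N$ is a decomposition $N=\bigoplus_{w\in[0,1]}N_w$, indexed by real numbers, such that
\[ \langle N_u,N_v\rangle=0 \text{ if } u+v\neq 1, \qquad \langle N_uN_v,N_w\rangle=0 \text{ if } u+v+w>1. \]
\end{defi}

The second condition is equivalent to $N_uN_v\subset N_{\geq u+v}$. For $a\in N_u$ and $b\in N_v$ we write $a*b$ for the component of $ab$ in $N_{u+v}$. Then $(N,*)$ is the associated graded algebra, and it is a Frobenius algebra for the same form.

\begin{lemma} \label{lem_exist}
A Frobenius algebra $N$ with no semisimple factor has a weighting.
\end{lemma}

\begin{proof}
Let $J$ be the radical. The orthogonal complement of any ideal $I$ is an ideal, and $II^\perp=I^\perp I=0$ by invariance of the form.

We first show that $J^\perp\subset J$. Let $B$ be a power of $J^\perp$ so large that $B^2=B$. Choose an even $u\in B$ which maps to the unit of the ideal $(B+J)/J$ of the semisimple algebra $N/J$. For $b,b'\in B$ we have $ub-b\in J$, so $(ub-b)b'=0$. Hence $u$ is a left unit on $B^2=B$. If $x\in B\cap J$, then $x=ux=0$. So $B$ embeds as an ideal in $N/J$, and it is either zero or a semisimple factor. Therefore $B=0$, and the nilpotent ideal $J^\perp$ lies in $J$.

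Thus $J^\perp$ is isotropic. Let $I$ be a maximal isotropic ideal containing it. Then $I^\perp\subset J$, so $P:=I^\perp/I$ is a nilpotent Frobenius algebra. By maximality it has no nonzero isotropic $N$-subbimodule. If $P^k\neq 0=P^{k+1}$ with $k\geq 2$, then $P^k$ is such a subbimodule, since $\langle P^k,P^k\rangle=\langle P^{k-1},P^{k+1}\rangle=0$. Hence $P^2=0$, which means that $(I^\perp)^2\subset I$.

Put $N_1:=I$. Let $N_{1/2}$ be a complement to $I$ in $I^\perp$, and let $N_0$ be an isotropic complement to $I$ in $N_{1/2}^\perp$. The relations $II^\perp=I^\perp I=0$ and $(I^\perp)^2\subset I$ show that this is a weighting.
\end{proof}

We now improve the weighting by moving the weights as close to $\frac12$ as possible.

\begin{prop} \label{prop_optimal}
A Frobenius algebra $N$ with no elementary factor has a weighting such that
\begin{equation} \label{eqn_generate}
N_v=\sum_{0<u<v}N_u*N_{v-u}\qquad\text{for all } v\in(\tfrac12,1].
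\end{equation}
\end{prop}

\begin{proof}
Weightings exist by Lemmas \ref{lem_elem} and \ref{lem_exist}. For a fixed homogeneous basis $(e_i)$, the assignments of weights to the $e_i$ which define a weighting form a compact polytope. This polytope depends only on which of the numbers $\langle e_i,e_j\rangle$ and $\langle e_ie_j,e_k\rangle$ vanish, so only finitely many polytopes occur. We may therefore choose a weighting which minimises
\begin{equation} \label{eqn_energy}
\sum_w(w-\tfrac12)^2\dim N_w.
\end{equation}

We claim that for $w<\frac12$ there is no nonzero subspace $U\subset N_w$ with the following properties:
\begin{enumerate}
\item $U*N_u=N_u*U=0$ for $0<u<1-w$;
\item $U*N_0\subset U$ and $N_0*U\subset U$;
\item if $w=0$ then $U*U=0$.
\end{enumerate}
Suppose that $U$ is such a subspace. Write $N_{1-w}=D\oplus X$ with $D:=U^\perp\cap N_{1-w}$, so that $N_w=U\oplus(X^\perp\cap N_w)$. Raise the weight of $U$ by a small $s>0$ and lower that of $X$ by $s$. The new weights lie in $[0,1]$, they are compatible with the form, and they decrease \eqref{eqn_energy}. To reach a contradiction we check the second condition for a weighting, on a basis adapted to these splittings.

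As $s$ is small, we need only consider triples of old total weight exactly one which contain some $y\in U$. If the other two vectors both have positive weight, the triple has value zero by (1). Otherwise they are $a\in N_0$ and $b\in N_{1-w}$, and the value is $\pm\langle y*a,b\rangle$ or $\pm\langle a*y,b\rangle$. If this is nonzero, then $b\in X$ by (2). Also $a\notin U$, by (3) when $w=0$ and trivially otherwise. So the total weight of the triple is unchanged. This proves the claim.

For $w<\frac12$ let $U_w\subset N_w$ be the annihilator, under the form, of the right side of \eqref{eqn_generate} with $v=1-w$. We must show that $U_w=0$. It satisfies (1) by invariance of the form and (2) by associativity. So the claim gives $U_w=0$ for $w>0$.

It remains to treat $S:=U_0$, which is an ideal of $(N_0,*)$. By the claim it contains no nonzero square-zero ideal of $N_0$. Its intersection with the radical of $N_0$ is therefore zero, so $S$ is semisimple. Suppose $S\neq 0$ and let $\bar e$ be its unit. Then $\bar e$ is central in $N_0$, annihilates $N_u$ for $0<u<1$, and commutes with $N_1$ by invariance. So $\bar e$ is a central idempotent of $(N,*)$, and $\bar e*N=S\oplus(\bar e*N_1)$ with the two summands dual to each other.

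Lift $\bar e$ along the nilpotent ideal $N_{>0}$ to an even idempotent $e\in N$. The projections $x\mapsto ex-exe$ and $x\mapsto xe-exe$ induce zero on the associated graded algebra, so they vanish and $e$ is central. The factor $eN$ has associated graded algebra $\bar e*N$. Its radical is therefore $eN_1$, which is isotropic of half the dimension. By Lemma \ref{lem_elem}, $N$ has an elementary factor, which is a contradiction.
\end{proof}

\begin{prop} \label{prop_cocycle}
Let $N$ have a weighting which satisfies \eqref{eqn_generate}. Then every cyclic $3$-cocycle $\phi$ on $N$ vanishes on arguments of total weight greater than three.
\end{prop}

\begin{proof}
Let $m$ be the largest total weight on which $\phi$ is nonzero, and suppose that $m>3$. Consider homogeneous vectors $a',a'',b,c,d$ of total weight $m$, where the weights of $a'$ and $a''$ add up to at most one. The weights of $b$ and $c$ then add up to more than one, and so do those of $c$ and $d$. Hence $bc=cd=0$. Two of the five terms in the cocycle identity for $(a',a'',b,c,d)$ disappear, and by maximality of $m$ we may use the product $*$ in the others. Using cyclicity we obtain
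\begin{equation} \label{eqn_move}
\phi(a'*a'',b,c,d)=\pm\phi(a',a''*b,c,d)\pm\phi(a'',b,c,d*a').
\end{equation}

Take a homogeneous quadruple of total weight $m$ on which $\phi$ is nonzero. If its first entry has weight greater than $\frac12$, then \eqref{eqn_generate} and \eqref{eqn_move} give another such quadruple, with the same third entry and a first entry of smaller weight. Only finitely many weights occur, so we may arrange that the first entry has weight at most $\frac12$. Now rotate the quadruple by two places and repeat. We reach a quadruple with two entries of weight at most $\frac12$. Then $m\leq\frac12+1+\frac12+1=3$, a contradiction.
\end{proof}

\section{Obstruction theory} \label{sec_obs}

In this section we show that the decomposition \eqref{eqn_product} of the underlying algebra extends to the whole $\ai$-structure. The following argument is standard in deformation theory. It is the counterpart, for the length filtration, of the procedure in \cite[\S 5]{ham}.

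\begin{prop} \label{prop_gauge}
Let $h$ be a cyclic $\ai$-structure on $W$. Let $\g\subset\h[W]$ be a Lie subalgebra which contains $h_3$ and is the product of its components of fixed length. If $(\h[W]/\g,\ad h_3)$ is acyclic, then $h$ is gauge equivalent to an element of $\g$.
\end{prop}

\begin{proof}
Suppose that $h_3,\ldots,h_{k-1}\in\g$, where $k\geq 4$. In length $k+1$ the master equation reads
\[ 2\{h_3,h_k\}=-\sum_{\substack{i+j=k+3\\ i,j\geq 4}}\{h_i,h_j\}, \]
and the right side lies in $\g$. So $h_k$ is a cocycle in $\h[W]/\g$, and there is an even $y$ of length $k-1$ with $h_k-\{h_3,y\}\in\g$. Applying $\exp(\ad y)$ leaves the shorter terms of $h$ unchanged and replaces $h_k$ by $h_k-\{h_3,y\}$. The lengths of the successive elements $y$ tend to infinity, so the composite of these transformations converges in the gauge group.
\end{proof}

For an elementary algebra $B=Y\otimes R$ and a cyclic $k$-linear form $f$ on $R$, define
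\[ (\tau\otimes f)(y_1\otimes r_1,\ldots,y_k\otimes r_k):=\pm\tau(y_1\cdots y_k)\,f(r_1,\ldots,r_k), \]
with the Koszul sign. Let $\g[B]\subset\h[B]$ consist of the series of such forms. It contains the cubic form of $B$. It is a Lie subalgebra, because the inverse $\sum_i e_i\otimes e^i$ of the form on $Y$ satisfies
\begin{equation} \label{eqn_merge}
\sum_i\pm\tau(ye_i)\,\tau(e^iy')=\tau(yy').
\end{equation}

\begin{theorem} \label{thm_normal}
Let $h$ be a cyclic $\ai$-structure whose underlying algebra is decomposed as in \eqref{eqn_product}. Then $h$ is gauge equivalent to an orthogonal direct sum of structures $\tau\otimes f_i\in\g[B_i]$ and a structure on $N$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop_gauge} to $\g:=\g[B_1]\oplus\cdots\oplus\g[B_r]\oplus\h[N]$. Call $B_1,\ldots,B_r,N$ the blocks. The differential replaces a letter by two letters from the same block. So as a complex
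\[ \h[W]=\h[B_1]\oplus\cdots\oplus\h[B_r]\oplus\h[N]\oplus\mathfrak{m}, \]
where $\mathfrak{m}$ consists of the words which involve at least two blocks.

Break a word in $\mathfrak{m}$ into maximal runs of letters from a single block. The differential preserves the resulting cyclic sequence of blocks $(C_1,\ldots,C_l)$. The words with a given sequence form the coinvariants, under a finite group of rotations, of
\[ T(C_1)\otimes\cdots\otimes T(C_l), \qquad T(C):=\bigoplus_{k\geq 1}(\Pi C^*)^{\otimes k}. \]
The complex $T(C)$ is dual to the bar complex of $C$, which is acyclic when $C$ has a unit. At least one $C_j$ is elementary, and hence unital. So $\mathfrak{m}$ is acyclic.

Now let $B=Y\otimes R$ be elementary. The cyclic tensor product over $Y$ of $k$ copies of $B$ is $(Y/[Y,Y])\otimes R^{\otimes k}$. Thus $\g[B]$ is the complex of cyclic cochains of $B$ relative to $Y$. Since $Y$ is separable, relative and absolute Hochschild homology agree \cite[Theorem 1.2.13]{loday}, and by Connes' exact sequence the same holds for cyclic cohomology. This is Morita invariance; see \cite{kassel} for the $\mathbb{Z}/2\mathbb{Z}$-graded theory, including Clifford algebras. So $\h[B]/\g[B]$ is acyclic, and therefore so is $\h[W]/\g$.
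\end{proof}

The amplitudes of the elementary summands can be computed.

\begin{lemma} \label{lem_amp}
Let $\Gamma$ be a ribbon graph with $n$ faces. In types (I) and (II), $f$ is a cyclic $\ai$-structure on $R$ and $Z_{\tau\otimes f}(\Gamma)=(p-q)^nZ_f(\Gamma)$. In type (III), $Z_{\tau\otimes f}(\Gamma)=0$.
\end{lemma}

\begin{proof}
The vertex tensors and the inverse form are all tensor products. So the amplitude is the product of a contraction over $R$ and a contraction $Z_Y(\Gamma)$ over $Y$, in which the vertices carry $\tau(y_1\cdots y_k)$.

For $Y=M(p|q)$ each face contributes the superdimension of $\gf^{p|q}$, so $Z_Y(\Gamma)=(p-q)^n$. The master equation for $f$ follows from \eqref{eqn_merge}.

Let $Y=Q(m)$. By \eqref{eqn_merge}, contracting an edge which is not a loop changes $Z_Y(\Gamma)$ at most by a sign. As $\mspc$ is connected, it suffices to treat one graph of each type $(g,n)$. If $n=1$, take a graph with one vertex and $2g$ edges. The vertex and the edges all carry odd tensors, so $Z_Y(\Gamma)=0$ by parity. If $n\geq 2$, take a graph with one vertex in which some face is bounded by a single loop. Contracting along this loop gives the supertrace of multiplication by an element of $Y$ on $Y$. This vanishes for odd elements by parity. It vanishes for even elements because multiplication by $\theta$ on the other side identifies the even and odd parts of $Y$.
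\end{proof}

\section{Classes in the moduli space of curves} \label{sec_classes}

In this section we combine the normal form with the weightings. Call a ribbon graph \emph{crowded} if it has a set $T$ of trivalent vertices such that more than $|T|$ edges have both ends in $T$.

\begin{prop} \label{prop_vanish}
Let $h$ be a cyclic $\ai$-structure whose underlying algebra has a weighting, and suppose that $h_4$ vanishes in total weight greater than three. Then $Z_h(\Gamma)=0$ if $\Gamma$ is crowded, and also if $2d(\Gamma)<2g-2+n$.
\end{prop}

\begin{proof}
Expand $Z_h(\Gamma)$ in a basis adapted to the weighting, and consider a nonzero term. It assigns a weight in $[0,1]$ to each half-edge, and the two weights on each edge add up to one. The total weight at a vertex of valence $k$ is at most $1$ if $k=3$, at most $3$ if $k=4$, and at most $k$ in general.

The first bound shows that at most $|T|$ edges have both ends in a set $T$ of trivalent vertices. So $\Gamma$ is not crowded.

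For every $k\geq 3$ the total weight at the vertex is at most $2k-5$. Summing over the vertices gives $E\leq 4E-5V$. By \eqref{eqn_count},
\[ 2d(\Gamma)-(2g-2+n)=3E-5V\geq 0. \qedhere \]
\end{proof}

For $g\geq 2$ let $\mathcal{U}_g\to\mathcal{M}_{g,1}$ be the circle bundle of tangent directions at the marked point. It is a classifying space for the mapping class group of a genus $g$ surface with one boundary circle. Gluing a disc with $n$ marked points to this circle defines, up to homotopy, a map $j:\mathcal{U}_g\to\mspc$.

\begin{theorem} \label{thm_main}
Let $h$ be a cyclic $\ai$-structure on a finite-dimensional space, and let $M(p_i|q_i)$, for $1\leq i\leq l$, be the simple factors of its underlying algebra. There are one-dimensional cyclic $\ai$-structures $f_1,\ldots,f_l$ such that the difference
\[ \rho^d_{g,n}:=c^d_{g,n}(h)-\sum_{i=1}^l(p_i-q_i)^n\,c^d_{g,n}(f_i) \]
has the following properties:
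\begin{enumerate}
\item $\rho^d_{g,n}=0$ whenever $2d<2g-2+n$;
\item $j^*\rho^d_{g,n}=0$ for every $d$, whenever $g\geq 2$ and $n\geq 3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm_class} we may assume that $h$ has the normal form of Theorem \ref{thm_normal}. By Lemma \ref{lem_amp}, the summands of type (I) contribute the displayed sum and those of type (III) contribute zero.

A summand of type (II) contributes a multiple of the amplitudes of a structure $f$ on $R=\gf[\epsilon]/(\epsilon^2)$. Give $\gf\epsilon$ weight one and the other isotropic line weight zero. This is a weighting. The quartic term of $f$ vanishes on $(\epsilon,\epsilon,\epsilon,\epsilon)$, because a cyclic $4$-linear form changes sign when four even arguments are rotated. So Proposition \ref{prop_vanish} applies to $f$. It also applies to the summand on $N$, by Propositions \ref{prop_optimal} and \ref{prop_cocycle}.

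Thus $\rho^d_{g,n}$ is dual to a cycle which is zero if $2d<2g-2+n$, and which in every degree involves no crowded graph. This proves (1).

For (2), note that contracting an edge of a graph which is not crowded gives a graph which is not crowded. So the crowded metric graphs form an open set disjoint from the support of our cycle, and $\rho^d_{g,n}$ restricts to zero on this set. The space of metric ribbon graphs of genus $g$ with one face and one tail is a model for $\mathcal{U}_g$; see \cite{godin}. In this model, the composite of $j$ with the quotient by $S_n$ attaches to the tail a fixed connected planar trivalent graph with $n-1$ bounded faces. That graph has $n-2\geq 1$ more edges than vertices. So the image consists of crowded graphs, and (2) follows.
\end{proof}

Let $K^d_{g,n}\subset H^d(\mspc)^{S_n}$ be the span of the classes $c^d_{g,n}(h)$ of all finite-dimensional cyclic $\ai$-algebras.

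\begin{cor} \label{cor_span}
If $2d<2g-2+n$, then $K^d_{g,n}$ is exactly the space of polynomials in the kappa classes of cohomological degree $d$. For all $g\geq 3$ and $n\geq 1$, neither $\lambda_1$ nor $\psi_1+\cdots+\psi_n$ belongs to $K^2_{g,n}$.
\end{cor}

\begin{proof}
The first statement follows from Theorems \ref{thm_main}(1) and \ref{thm_kappa}. If $g\geq 3$ then $2g-2+n\geq 5$, so $K^2_{g,n}=\gf\kappa_1$. For these genera $\kappa_1,\psi_1,\ldots,\psi_n$ are linearly independent in $H^2(\mspc)$; see \cite{ac}. The second statement now follows from \eqref{eqn_mumford}.
\end{proof}

\begin{cor} \label{cor_codim}
Let $g\geq 2$ and $n\geq 3$. The codimension of $\bigoplus_dK^d_{g,n}$ in $H^{\mathrm{even}}(\mspc)^{S_n}$ is at least
\[ \frac{\dim H^{\mathrm{even}}(\mathcal{M}_{g,1})}{3g-2}-\sum_{k=0}^{3g-2}p(k), \]
where $p$ is the partition function. This bound grows at least exponentially with $g$, and it is at least $g^{(2-o(1))g}$ for even $g$.
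\end{cor}

\begin{proof}
Put $H:=H^{\mathrm{even}}(\mathcal{M}_{g,1})$. By the Gysin sequence, the image of $H$ in $H^\bullet(\mathcal{U}_g)$ is $H/\psi_1H$. Since $\mathcal{M}_{g,1}$ is connected and noncompact of complex dimension $3g-2$, we have $\psi_1^{3g-2}=0$. So this image has dimension at least $\dim H/(3g-2)$.

Let $\pi_i:\mspc\to\mathcal{M}_{g,1}$ forget all marked points except the $i$th. Each $\pi_i\circ j$ is homotopic to the bundle projection. For $a\in H$ the class $\frac1n\sum_i\pi_i^*a$ is symmetric, and $j^*$ sends it to the image of $a$. Hence $j^*\big(H^{\mathrm{even}}(\mspc)^{S_n}\big)$ contains $H/\psi_1H$.

On the other hand, Theorems \ref{thm_main}(2) and \ref{thm_kappa} show that $j^*\big(\bigoplus_dK^d_{g,n}\big)$ is spanned by monomials in the kappa classes. As $\mathcal{U}_g$ has real dimension $6g-3$, at most $\sum_{k\leq 3g-2}p(k)$ of these are nonzero. This proves the bound.

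The sum of partition numbers is $e^{O(\sqrt g)}$. The space $H^{4g-6}(\mathcal{M}_g)$ injects into $H$, since $\psi_1$ has nonzero degree on the fibres of the universal curve, and its dimension grows at least exponentially \cite{cgp}. Finally, the Euler characteristic of $\mathcal{M}_{g,1}$ is asymptotic to $\zeta(1-2g)$ by \cite{hz}. For even $g$ this number is positive and equals $g^{(2-o(1))g}$.
\end{proof}

\section{Examples} \label{sec_examples}

If the underlying algebra of $h$ has no simple factor, Theorem \ref{thm_main} says that $c^d_{g,n}(h)=0$ for $2d<2g-2+n$. This applies, for instance, to every nilpotent algebra. We now give an algebra with no simple factor whose class is nonzero when $2d=2g-2+n$, so that the strict inequality in Theorem \ref{thm_main}(1) cannot be relaxed. We compute the class by deforming to a semisimple algebra, as is done for Witten's class in \cite{ppz}.

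Let $W=\gf[\epsilon]/(\epsilon^2-s^2)$ be purely even, where $s\in\gf$ is a parameter. Give it the form with $\langle 1,\epsilon\rangle=1$ and $\langle 1,1\rangle=\langle\epsilon,\epsilon\rangle=0$. Let $u$ and $x$ be the odd letters dual to $1$ and $\epsilon$, and put
\[ h(s):=u^2x+\tfrac13s^2x^3+\tfrac15x^5. \]
The cubic part encodes the product of $W$. Words in $x$ alone commute with each other, and $\{u^2x,x^5\}$ is a multiple of the cyclic word $(ux+xu)x^4$, which is zero. So $h(s)$ satisfies the master equation.

Suppose that $s\neq 0$, and put $t_\pm:=u\pm sx$ and $a_\pm:=\pm1/(2s)$. Then $W=\gf\times\gf$, the form is $a_\pm$ times the standard one on the two factors, and
\[ h(s)=\sum_\pm a_\pm\left(\frac{t_\pm^3}{3}+\frac{1}{(2s)^4}\,\frac{t_\pm^5}{5}\right)+(\text{mixed words of length five}). \]
As in Section \ref{sec_obs}, a gauge transformation removes the mixed words and otherwise changes only terms of length greater than five. Such terms do not affect classes of degree two.

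Let $\omega\in H^2(\mspc)$ be the class of the one-dimensional structure $\frac13t^3+\frac15t^5$. It is carried by the graphs with one vertex of valence five and all other vertices trivalent. Multiplying the form and the hamiltonian by $a$ multiplies each amplitude by $a^{V-E}$, so
\[ c^2_{g,n}(h(s))=\sum_\pm(\pm 2s)^{2g-2+n}(2s)^{-4}\,\omega. \]
For $(g,n)=(2,2)$ this equals $2\omega$. The amplitudes are polynomial in $s$, so $c^2_{2,2}(h(0))=2\omega$ as well.

By Theorem \ref{thm_kappa}, $\omega$ spans $\gf\kappa_1$, and on $\mathcal{M}_{2,2}$ we have $\kappa_1=\psi_1+\psi_2\neq 0$ by \cite{ac}. The underlying algebra of $h(0)$ is $\gf[\epsilon]/(\epsilon^2)$, which has no simple factor. Hence $\rho^2_{2,2}\neq 0$, and here $2d=2g-2+n=4$.

\begin{thebibliography}{99}
\bibitem{at} L. Amorim, J. Tu, \emph{Tensor product of cyclic $A_\infty$-algebras and their Kontsevich classes}. arXiv:1311.4073.
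\bibitem{ac} E. Arbarello, M. Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}. Publ. Math. IH\'ES 88 (1998).
\bibitem{bord} M. Bordemann, \emph{Nondegenerate invariant bilinear forms on nonassociative algebras}. Acta Math. Univ. Comenian. 66 (1997).
\bibitem{cgp} M. Chan, S. Galatius, S. Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\mathcal{M}_g$}. J. Amer. Math. Soc. 34 (2021).
\bibitem{godin} V. Godin, \emph{The unstable integral homology of the mapping class groups of a surface with boundary}. Math. Ann. 337 (2007).
\bibitem{ham} A. Hamilton, \emph{Classes on compactifications of the moduli space of curves through solutions to the quantum master equation}. arXiv:0807.2270.
\bibitem{hl} A. Hamilton, A. Lazarev, \emph{Characteristic classes of $A_\infty$-algebras}. J. Homotopy Relat. Struct. 3 (2008); arXiv:math/0608395.
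\bibitem{hz} J. Harer, D. Zagier, \emph{The Euler characteristic of the moduli space of curves}. Invent. Math. 85 (1986).
\bibitem{igusa} K. Igusa, \emph{Graph cohomology and Kontsevich cycles}. Topology 43 (2004); arXiv:math/0303157.
\bibitem{kassel} C. Kassel, \emph{A K\"unneth formula for the cyclic cohomology of $\mathbb{Z}/2$-graded algebras}. Math. Ann. 275 (1986).
\bibitem{kempf} G. Kempf, \emph{Instability in invariant theory}. Ann. of Math. 108 (1978).
\bibitem{kont} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}. First European Congress of Mathematics, Vol. II, Progr. Math. 120, Birkh\"auser, 1994.
\bibitem{loday} J.-L. Loday, \emph{Cyclic homology}. Grundlehren Math. Wiss. 301, Springer.
\bibitem{mondello} G. Mondello, \emph{Combinatorial classes on $\overline{\mathcal{M}}_{g,n}$ are tautological}. Int. Math. Res. Not. (2004).
\bibitem{morita} S. Morita, \emph{Lie algebras of symplectic derivations and cycles on the moduli spaces}. arXiv:math/0608673.
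\bibitem{ppz} R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Relations on $\overline{\mathcal{M}}_{g,n}$ via $3$-spin structures}. J. Amer. Math. Soc. 28 (2015).
\bibitem{ps} M. Penkava, A. Schwarz, \emph{$A_\infty$ algebras and the cohomology of moduli spaces}. arXiv:hep-th/9408064.
\bibitem{sawin} S. Sawin, \emph{Direct sum decompositions and indecomposable TQFTs}. J. Math. Phys. 36 (1995).
\bibitem{taft} E. Taft, \emph{Invariant Wedderburn factors}. Illinois J. Math. 1 (1957).
\bibitem{teleman} C. Teleman, \emph{The structure of 2D semi-simple field theories}. Invent. Math. 188 (2012).
\bibitem{vogel} P. Vogel, \emph{Algebraic structures on modules of diagrams}. J. Pure Appl. Algebra 215 (2011).
\bibitem{wall} C. T. C. Wall, \emph{Graded Brauer groups}. J. Reine Angew. Math. 213 (1964).
\end{thebibliography}

\end{document}
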